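# Tau Functions and the Poles of Isomonodromy Deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the isomonodromy equations attached to the $d\times d$ AKNS hierarchy are known to be meromorphic. We bound their singularities. For the equation of order $n$, the tau function, as an entire function of the $d$ linear times, has multiplicity at most $n^2d(d^2-1)/24$ at every point, less $d/8$ if $d$ is even and $n$ is odd. In the same variables the potential has zeros and poles of order at most $n(d-1)-1$. Nothing is assumed about the monodromy, and both bounds are attained. They follow from an exact formula for the multiplicity in terms of weighted partial indices. The same theorem covers the self-similar Gel'fand–Dikii equations and the string equations of coprime orders.

Introduction

1. The Riemann–Hilbert problem in several variables
2. The tau function at a point of the divisor
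3. The order of vanishing
4. Weighted partial indices
5. The bounds
6. Extremal solutions
7. AKNS, Gel'fand–Dikii and string equations

## Introduction

Since the work of Miwa [Mi] and Malgrange [Ma], the Painlevé property of isomonodromy equations has been understood through the tau function of Jimbo, Miwa and Ueno [JMU]. This function is holomorphic, and it vanishes exactly where a Riemann–Hilbert problem has no solution; see Palmer [Pa]. Beals and Sattinger [BS] analyzed three classes of such equations. The first consists of the compatibility conditions for
$$
\psi_x=(zJ+q(x))\psi,\qquad z\psi_z=(z^n\mu+\cdots)\psi,\qquad n\ge2, \tag{0.1}
$$
where $J$ and $\mu$ are traceless diagonal $d\times d$ matrices, each with distinct entries, and the formal phase is $z^n\mu/n+xzJ$. Their principal result [BS, Theorem 4.2] is that every solution $q$ is meromorphic in the plane. It gives no information on the orders of the poles.

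Bolibruch [Bo] estimated pole orders for the Schlesinger equation; see also [GV]. Bibilo and Gontsov [BG] treated irreducible $2\times2$ systems with at most two irregular points of Poincaré rank one, at points where the partial indices are $(-1,1)$. For the one-component KP hierarchy, Segal and Wilson [SW, Proposition 8.6] computed the order of vanishing of $\tau$ in $x$; see also [BV]. We know of no sharp bound that holds in every rank and at every point of the divisor. The difficulty is that the partial indices do not determine the multiplicity, even in rank two.

We replace $xJ$ by an arbitrary diagonal matrix $t\in\mathbb C^d$. The *multiplicity* of a holomorphic function at a point is the degree of the first nonzero homogeneous term of its Taylor series. The *order* of a quotient is the difference of the multiplicities.

**Theorem A.** *Let $q$ be any solution of the isomonodromy equation of (0.1). There are entire functions $\tau,\tau_{ij}$ on $\mathbb C^d$, $\tau$ being the tau function, such that*
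$$
q_{ij}(x)=(J_j-J_i)\,\frac{\tau_{ij}(xJ)}{\tau(xJ)},\qquad i\ne j .
$$
*At every point of $\mathbb C^d$, and for every $\tau_{ij}\not\equiv0$,*
$$
\operatorname{mult}\tau\le \frac{n^2d(d^2-1)}{24}-\frac{\epsilon d}{8},\qquad
\Bigl|\operatorname{ord}\frac{\tau_{ij}}{\tau}\Bigr|\le n(d-1)-1,
$$
*where $\epsilon=1$ if $d$ is even and $n$ is odd, and $\epsilon=0$ otherwise. Both bounds are attained for every $n$, $d$ and $\mu$.*

*The poles of $q(x)$ have order at most $n(d-1)-1$ if $d=2$. If $d\ge3$ the same holds, for any fixed monodromy data, for almost every $J$. For all $J$ their order is bounded by a constant depending only on $n$ and $d$.*

We do not determine the last constant, which concerns lines tangent to the divisor.

The general result, Theorem 5.1, concerns systems with $s$ components at infinity, ramification $p$ and order $k$. The bound on the multiplicity is
$$
M(s,p,k)=\frac{s\,(s^2p^2k^2-p^2-k^2+1)}{24}-\frac{\epsilon s}{8}, \tag{0.2}
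$$
where $\epsilon=1$ if $s$ is even and $pk$ is odd, and $\epsilon=0$ otherwise. The other two classes of [BS] have $s=1$. There (0.2) is $(p^2-1)(k^2-1)/24$, and the upper bound also follows from [SW] together with the theorem of Olsson and Stanton [OS] on the largest $(p,k)$-core. The main new content is the case $s\ge2$.

Sections 1 and 2 adapt standard material: Malgrange's bundle, Sato's expansion in its multicomponent form [KL], and the description of solutions by invariant subspaces [Sc]. In §3 we show that the multiplicity is the value of a weighted matroid intersection problem. In §4 we identify the dual variables with weights at $z=\infty$, which gives the exact formula. The bounds are proved in §5 and shown to be sharp in §6. They are applied in §7.

## 1. The Riemann–Hilbert problem in several variables

Fix positive integers $s,p$, and put $d=ps$ and $\xi=z^p$. Let $H=\mathbb C((z^{-1}))^s$, a space of row vectors, and let $H_-=z^{-1}\mathbb C[[z^{-1}]]^s$. The *monomials* are the vectors $z^je_i$, and $w[a]$ denotes the coefficient of the monomial $a$ in $w$. Let $S_0$ be the set of monomials with $j\ge0$. Let Gr be the set of subspaces $W\subset H$ for which $W\to H/H_-$ has kernel and cokernel of the same finite dimension.

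Identify $t\in\mathbb C^s$ with a diagonal matrix, and set
$$
\Phi(t,z)=\Phi_0(z)+zt+\Gamma\log z,\qquad D_tw=Q(\xi)\,(w_\xi+w\,\Phi_\xi). \tag{1.1}
$$
Here $\Phi_0$ is a diagonal polynomial of degree $r\ge2$, $\Gamma$ is constant and diagonal, and $Q$ is a monic polynomial. The leading part of $D_t$ is multiplication by $z^k\mu$, where $\mu$ is diagonal and $k=r-p+p\deg Q$. We assume throughout that
$$
k\ge1,\qquad \gcd(p,k)=1,\qquad \mu_1^p,\dots,\mu_s^p\ \text{ are distinct, and nonzero if } p>1. \tag{1.2}
$$

Suppose $W^*\in\mathrm{Gr}$ is invariant under $\xi$ and $D_{t^*}$. Passing to leading terms shows that $W^*$ is free over $\mathbb C[\xi]$, with a basis $v_1,\dots,v_d$ which is also a basis of $H$ over $\mathbb C((\xi^{-1}))$. Write $D_{t^*}v_l=\sum A_{lj}(\xi)v_j$. The entries of $v_le^\Phi$ on the $p$ branches of $z$ form the $l$-th row of a formal fundamental solution of
$$
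Q(\xi)\psi_\xi=A(\xi)\psi. \tag{1.3}
$$
We vary $t$ and keep the monodromy data of (1.3) fixed.

**Theorem 1.1.** *This deformation defines spaces $W(t)\in\mathrm{Gr}$ for all $t\in\mathbb C^s$, with $W(t^*)=W^*$, and a class of local sections $t\mapsto w(t)\in W(t)$, with the following properties.*

(a) *$W(t)$ is invariant under $\xi$ and $D_t$.*

(b) *A section has holomorphic coefficients and bounded degree in $z$. If $w$ is a section, so is $\nabla_iw=\partial_{t_i}(we^{zt})\,e^{-zt}$.*

(c) *The set $\Theta=\{t:W(t)\cap H_-\neq0\}$ is analytic. For $t\notin\Theta$ and $a\in S_0$, let $w_a(t)$ be the unique element of $W(t)\cap(a+H_-)$. If $\Theta\ne\mathbb C^s$, then near any point of $\mathbb C^s$ there is a holomorphic $\delta\not\equiv0$ such that $\delta w_a$ is a section. If $\Theta=\mathbb C^s$, then near any point there is a nonzero section with values in $H_-$.*

*Proof.* By the Hukuhara–Turrittin theorem, narrow sectors $\Omega_\nu$ covering a neighborhood of $\xi=\infty$ carry solutions $\psi_\nu$ of (1.3) asymptotic to the formal solution. We choose the closed overlaps to avoid the Stokes rays, and write $\psi_{\nu+1}=\psi_\nu C_\nu$. Let $\Psi_\nu(t,\xi)$ be the $d\times d$ matrix formed as above from the vectors $z^{-j}e_i\,e^{\Phi(t,z)}$, $1\le j\le p$. Put $R_\nu=\Psi_\nu C_\nu\Psi_{\nu+1}^{-1}$.

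At $t=t^*$ we have $R_\nu\sim\mathbf 1$, so $R_\nu-\mathbf 1$ contains only decaying exponentials. By (1.2) their exponents have exact degree $r\ge2$ in $z$. Hence $R_\nu\sim\mathbf 1$ for all $t$, locally uniformly.

The Malgrange–Sibuya theorem with parameters ([Si, Ch. 6], [Ma]) applies to such a cocycle. It states that, locally in $t$ and on slightly smaller sectors, there are invertible holomorphic matrices $K_\nu$ with $K_{\nu+1}=K_\nu R_\nu$, having a common uniform asymptotic expansion $\mathbf 1+O(\xi^{-1})$ with coefficients holomorphic in $t$. Then $g=\psi_\nu\Psi_\nu^{-1}K_\nu^{-1}$ is independent of $\nu$. It is the transition function of a holomorphic bundle $\mathcal E$ on $\mathbb P^1\times\mathbb C^s$, since two choices of the $K_\nu$ differ by a factor holomorphic and invertible at infinity.

A section is a row vector $c(t,\xi)$, holomorphic in $t$ and entire in $\xi$, such that $cg$ has at most a pole at infinity. The vectors $c\psi_\nu\Psi_\nu^{-1}$ then have a common asymptotic expansion. Read in the basis $z^{-j}e_i$, it is an element $w(t)$ of $H$, which determines $c$. Define $W(t)$ in the same way with $t$ fixed. At $t^*$ the condition says that $c$ is a polynomial, so $W(t^*)=W^*$.

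The kernel and cokernel of $W(t)\to H/H_-$ are $H^0(\mathcal E_t)$ and $H^1(\mathcal E_t)$. The Euler characteristic is constant, so $W(t)\in\mathrm{Gr}$. The operations $c\mapsto\xi c$, $c\mapsto Qc_\xi+cA$ and $c\mapsto\partial_{t_i}c$ induce $\xi$, $D_t$ and $\nabla_i$. This proves (a) and (b).

Locally in $t$ and for large $N$, we have $H^1(\mathcal E_t(N))=0$. The spaces $W(t)\cap\xi^NH_-$ therefore have a frame of $dN$ sections. Their projection to $\xi^NH_-/H_-$ is a square holomorphic matrix, singular exactly on $\Theta$. Now (c) follows from Cramer's rule. ∎

When $\Theta\ne\mathbb C^s$, the $s\times s$ matrix with rows $w_{e_i}$ is the normalized wave function
$$
m(t,z)=\mathbf 1+z^{-1}f(t)+O(z^{-2}).
$$

## 2. The tau function at a point of the divisor

Fix $t_0$ and write $W=W(t_0)$ and $t=t_0+y$. A set $S$ of monomials is *admissible* if $S\setminus S_0$ and $S_0\setminus S$ are finite sets of the same size. The exponents in its $i$-th component can be written uniquely as
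$$
\alpha_i+l-\lambda^i_{l+1},\qquad l=0,1,2,\dots,
$$
with $\alpha_i\in\mathbb Z$ and $\lambda^i$ a partition. We call $\alpha$ the *charge* of $S$; its entries sum to zero. Put $\sigma_i(S)=|\lambda^i|$, and let $S_\alpha$ be the set of charge $\alpha$ with all partitions empty.

We call $S$ a *base* if $w\mapsto(w[a])_{a\in S}$ maps $W$ bijectively onto the finitely supported families.

For large $N$, the space $W\cap z^NH_-$ has dimension $sN$ and embeds in $z^NH_-/z^{-N}H_-$. Let $B_N$ be the $sN\times2sN$ matrix of a basis, with columns ordered by exponent and then by component. To pass from $N$ to $N+1$, adjoin elements of $W\cap(z^Ne_i+z^NH_-)$. The minor $\pi_S$ on the columns of $S$ is then independent of large $N$, and it is nonzero exactly when $S$ is a base.

Let $B_N(y)$ be obtained by multiplying the rows by $e^{-zy}$ and discarding the powers $z^j$ with $j\ge N$. Expand its minor on the columns of an admissible set $T$ by the Cauchy–Binet formula. Only sets $S$ with the charge of $T$ contribute. The coefficient of $\pi_S$ is independent of $N$ and homogeneous of degree $\sigma_i(S)-\sigma_i(T)$ in $y_i$. So these minors converge in $\mathbb C[[y]]$ to a series $\pi_T(y)$. For $T=S_\alpha$, Frobenius' determinant formula gives
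$$
\tau_\alpha(y):=\pi_{S_\alpha}(y)=\sum_{S\text{ of charge }\alpha}\pm\,\pi_S\prod_{i=1}^s\frac{y_i^{\sigma_i(S)}}{\operatorname{hk}(\lambda^i)}, \tag{2.1}
$$
where $\operatorname{hk}(\lambda)$ is the product of the hook lengths.

**Theorem 2.1.** *We have $\tau_0\neq0$ if and only if $\Theta\ne\mathbb C^s$. In that case*
$$
f_{ii}=-\frac{\partial_i\tau_0}{\tau_0},\qquad f_{ij}=\pm\frac{\tau_{e_i-e_j}}{\tau_0}\quad(i\ne j). \tag{2.2}
$$
*Moreover there is an entire function $\tau$ with $d\log\tau=-\sum f_{ii}\,dt_i$. Its zero set is $\Theta$, its Taylor series at $t_0$ is a nonzero constant times $\tau_0$, and the functions $\tau f_{ij}$ are entire.*

This differential is the one used in [JMU] to define $\tau$. The proof rests on a Plücker relation.

**Lemma 2.2.** *Let $b(y)$ be the Taylor series of a section at $t_0$, and let $T$ be an admissible set with one monomial added. Then*
$$
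\sum_{a\in T}\pm\, b[a]\,\pi_{T\setminus a}(y)=0 .
$$

*Proof.* The Taylor coefficients of $be^{zy}$ lie in $W$, by Theorem 1.1(b). Fix $K$ and take $N$ large. Modulo terms of degree $K$ in $y$, the vector $b$ then agrees on the columns of $T$ with a combination of the rows of $B_N(y)$. Adjoin it as an extra row and expand the determinant. ∎

*Proof of Theorem 2.1.* If $\Theta=\mathbb C^s$, take a section $b$ with values in $H_-$ and a monomial $a$ with $b[a]\ne0$. The lemma for $S_0\cup\{a\}$ gives $\tau_0=0$.

If $\Theta\ne\mathbb C^s$, choose an admissible $T$ with $\pi_T(y)\ne0$ and $S_0\setminus T$ as small as possible. Suppose $a\in S_0\setminus T$, and apply the lemma to $\delta w_a$ and $T\cup\{a\}$. By the choice of $T$, every term other than $\delta\,\pi_T(y)$ vanishes, which is impossible. Thus $T=S_0$.

Next apply the lemma to $\delta w_{e_i}$ and $S_0\cup\{z^{-1}e_j\}$. It shows that $f_{ij}\tau_0$ is the minor obtained from $\tau_0$ by replacing the column $e_i$ by the column $z^{-1}e_j$. For $j\ne i$ this is $\pm\tau_{e_i-e_j}$. For $j=i$ it is $-\partial_i\tau_0$, because $-\partial_i$ takes the column $z^le_i$ to the column $z^{l-1}e_i$. This proves (2.2).

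On a generic line through $y=0$, the series $\tau_0$ has a convergent logarithmic derivative with at most a simple pole, so it converges there. A formal series which converges on an open set of lines is convergent, by Baire's theorem. The same argument applies to $\tau_{e_i-e_j}$. The resulting local functions $\tau_0$ agree up to constant factors, and $\mathbb C^s$ is simply connected, so they can be joined to an entire function. Finally, $\tau_0(0)=\pi_{S_0}$ vanishes exactly when $t_0\in\Theta$. ∎

## 3. The order of vanishing

For $s=1$ the lowest term of (2.1) comes from a single partition. For $s>1$ many sets can contribute to the lowest degree, and we must rule out cancellation.

**Theorem 3.1.** *The series $\tau_\alpha$ is nonzero if and only if there is a base of charge $\alpha$. Its multiplicity is then*
$$
\omega(\alpha)=\min\Bigl\{\sum_i\sigma_i(S):\ S\text{ is a base of charge }\alpha\Bigr\}.
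$$

Given $c\in(0,\infty)^s$ and $\theta\in\mathbb R^s$, put
$$
\deg(z^je_i)=c_i\bigl(j+\tfrac12\bigr)+\theta_i-\tfrac p2 .
$$
Define the *energy* of an admissible set by
$$
E(S)=\sum_{a\in S_0\setminus S}\deg a-\sum_{a\in S\setminus S_0}\deg a
=\sum_ic_i\bigl(\sigma_i+\tfrac12\alpha_i^2\bigr)+\theta\cdot\alpha. \tag{3.1}
$$
Only finitely many sets have energy below a given bound. A base of least energy among all bases is called *minimal*.

If $S$ is a base, then $W$ has a basis $w^S_a=a+\sum_{b\notin S}X_{ab}\,b$, $a\in S$, and
$$
\pi_T=\pm\,\pi_S\det(X_{ab})_{a\in S\setminus T,\ b\in T\setminus S}. \tag{3.2}
$$
So for any other base $T$ there is a bijection $a\mapsto b$ from $S\setminus T$ to $T\setminus S$ with all $X_{ab}\ne0$, and $E(T)-E(S)=\sum(\deg a-\deg b)$. It follows that
$$
S\text{ is minimal}\iff \deg b\le\deg a\ \text{ whenever } X_{ab}\ne0. \tag{3.3}
$$

The next lemma is a form of the weight splitting theorem for matroid intersection [Fr]. Our ground set is infinite, so we include the exchange argument, which is the usual one in that subject.

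**Lemma 3.2.** *Fix $c$, and let $S$ have least energy among the bases of charge $\alpha$, a condition independent of $\theta$. Then $S$ is minimal for some $\theta$. If there is a base of charge $\alpha+e_i-e_j$, then $\theta$ can be chosen so that a base of this charge is minimal as well.*

*Proof.* Begin with $\theta=0$. Form a directed graph on the components, with an edge $u\to v$ if $X_{ab}\ne0$ for some $a\in S$ in component $u$ and $b\notin S$ in component $v$. Loops are allowed. The length $\kappa_{uv}$ of the edge is the least value of $\deg a-\deg b$ over these pairs. It exists because exponents are bounded below in $S$ and above outside $S$. By (3.3) we need $\theta_v-\theta_u\le\kappa_{uv}$ on every edge. If no cycle has negative length, we may take for $\theta_v$ the least length of a path ending at $v$.

Suppose there is a negative cycle, and take one with the fewest edges. Label its vertices by $l\in\mathbb Z/N$. Realize its edges by pairs $(a_l,b_{l+1})$, where $a_l$ and $b_l$ lie in component $l$. The numbers $g_l=\deg a_l-\deg b_l$ have negative sum.

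We claim that the shift $l\mapsto l+1$ is the only permutation $\phi$ with $\prod X_{a_lb_{\phi(l)}}\ne0$. For any such $\phi$, the cyclic interval $I_l=\{\phi(l),\phi(l)+1,\dots,l\}$ carries a cycle of length at most $\sum_{u\in I_l}g_u$. Exactly one interval begins and exactly one ends at each vertex, so these intervals cover all vertices equally often. This remains true when we discard those equal to the whole cycle. If $\phi$ is not the shift, some intervals remain, and one of them has negative sum. This gives a negative cycle with fewer edges, and the claim follows.

By (3.2), exchanging the $a_l$ for the $b_l$ now produces a base of charge $\alpha$ and smaller energy. This contradiction proves the first assertion.

A base of charge $\alpha+e_i-e_j$ gives, through its bijection, a collection of edges containing a path from $i$ to $j$. Let $\Delta$ be the least length of a path from $i$ to $j$. Adding an edge $j\to i$ of length $-\Delta$ creates no negative cycle, so we can choose $\theta$ with $\theta_j-\theta_i=\Delta$.

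In the new degrees all edges of the original graph have nonnegative length, and some path from $i$ to $j$ has length zero. Take such a path with the fewest edges, realized by $(a_l,b_{l+1})$, $1\le l<N$. A nonzero term of $\det(X_{a_lb_u})$ can use only pairs of equal degree. The path has no shortcut, so these pairs satisfy $u\le l+1$, which forces $u=l+1$ for every $l$. The exchange therefore gives a base of charge $\alpha+e_i-e_j$ with the same energy as $S$. ∎

*Proof of Theorem 3.1.* By (2.1) it suffices to find a nonzero term of degree $\omega(\alpha)$ when a base of charge $\alpha$ exists. Choose the $c_i$ linearly independent over $\mathbb Q$ and close to $1$. Let $S$ minimize $c\cdot\sigma(S)$ among the bases of charge $\alpha$. Then $\sum\sigma_i(S)=\omega(\alpha)$, and $S$ is minimal for a suitable $\theta$.

Suppose $T\ne S$ is a base of charge $\alpha$ with $\sigma(T)=\sigma(S)$. Then $E(T)=E(S)$, so the bijection from $S\setminus T$ to $T\setminus S$ preserves degrees. Since the charges agree, its edges contain a cycle $(a_l,b_{l+1})$ through distinct components. Hence $\sum(\deg a_l-\deg b_l)=0$. The terms of this sum are nonzero integer multiples of distinct $c_i$, which is impossible. Thus $S$ alone contributes to the monomial $y^{\sigma(S)}$. ∎

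## 4. Weighted partial indices

From now on $c=(1,\dots,1)$, so that $\deg(z^je_i)=j+\theta_i-\frac{p-1}2$. This grades $G=\mathbb C[z,z^{-1}]^s$ by real degrees $\ell$.

Let $U=\bigoplus U_\ell\subset G$ be spanned by the parts of highest degree of the elements of $W$. It is invariant under $\xi$ and under $Y=z^k\mu$. We have $U_\ell=0$ for $\ell\ll0$ and $U_\ell=G_\ell$ for $\ell\gg0$. So $U$ has a homogeneous basis $u_1,\dots,u_d$ over $\mathbb C[\xi]$, with degrees
$$
h_1(\theta)\le\dots\le h_d(\theta).
$$
We call these the *weighted partial indices*. For $p=1$ and $\theta=0$ they are, up to sign, the usual partial indices of the Riemann–Hilbert problem. Norms below are Euclidean.

**Theorem 4.1.** *If $\Theta\ne\mathbb C^s$, then*
$$
\operatorname{mult}_{t_0}\tau=\max_{\theta\in\mathbb R^s}\Bigl(\frac{|h(\theta)|^2}{2p}-\frac{|\theta|^2}{2}\Bigr)-\frac{s(p^2-1)}{24}.
$$

If $S$ is minimal, (3.3) shows that the leading parts of the $w_a^S$ form a basis of $U$. Thus the monomials of $S$ of degree $\ell$ give coordinates on $U_\ell$. Conversely, choose for each $\ell$ monomials giving coordinates on $U_\ell$. Their union is a base, by induction on the degree. It is minimal, since it has the same degrees as $S$.

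**Lemma 4.2.** *We have $\sum h_l=p\sum\theta_i$, and the energy of a minimal base is*
$$
E=\frac{|h|^2}{2p}-\frac{|\theta|^2}2-\frac{s(p^2-1)}{24}. \tag{4.1}
$$

*Proof.* The degrees occurring in a minimal base are $h_l+pj$, $j\ge0$. Those in $S_0$ are $g_l+pj$, where the $g_l$ are the numbers $\theta_i+j'-\frac{p-1}2$, $0\le j'<p$. Sum $e^{-\varepsilon\deg a}$ over each set, subtract, and use (3.1):
$$
\sum_l\bigl(e^{-\varepsilon h_l}-e^{-\varepsilon g_l}\bigr)=(1-e^{-\varepsilon p})\bigl(\varepsilon E+O(\varepsilon^2)\bigr).
$$
Hence $\sum h_l=\sum g_l$ and $|h|^2-|g|^2=2pE$. Finally $|g|^2=p|\theta|^2+sp(p^2-1)/12$. ∎

*Proof of Theorem 4.1.* For every $\theta$ the least energy is at most $\omega(0)$. By Lemma 3.2 it equals $\omega(0)$ for some $\theta$. Apply Theorem 3.1 and (4.1). ∎

The differential equation in $z$ limits the gaps between the indices. For irreducible systems and $\theta=0$ this is Bolibruch's inequality; see [BMM]. We need it for all weights and without irreducibility. For a set $I$ of components, let $G^I$ be the corresponding summand of $G$.

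**Lemma 4.3.** *The components can be divided into blocks $I$ so that $U=\bigoplus U^I$, where $U^I=U\cap G^I$, and consecutive indices of each $U^I$ differ by at most $k$.*

*Proof.* Suppose $h_{j+1}-h_j>k$, and let $V$ be the submodule generated by $u_1,\dots,u_j$. For $l\le j$ the vector $Yu_l$ has degree less than $h_{j+1}$, so it lies in $V$. Thus $V'=V[\xi^{-1}]$ is graded and invariant under $\xi^{\pm1}$ and $Y$.

The matrix $Y^p\xi^{-k}=\mu^p$ has distinct entries, so $V'$ is spanned by monomials. By (1.2), if it contains one monomial of a component it contains them all. Hence $V'=G^I$ for a proper nonempty set $I$.

For $\ell<h_{j+1}$ we have $U_\ell=V_\ell\subset G^I_\ell$. For $\ell\ge h_j$ we have $U_\ell\supset V_\ell=G^I_\ell$. In both cases $U_\ell$ is the sum of its intersections with $G^I$ and with the complementary summand. Repeat the argument on each of the two parts. ∎

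**Lemma 4.4.** *Let $S$ be a minimal base of charge $\alpha$, and let $i,j$ lie in the same block. Then*
$$
|(\theta_i+\alpha_i)-(\theta_j+\alpha_j)|\le pk(s-1).
$$

*Proof.* Let $I$ be the block. The degrees in component $i$ fill $p$ residue classes modulo $p$. In each class let $h^-$ and $h^+$ be the least and greatest index of $U^I$. For $\ell$ in that class, $U^I_\ell=0$ if $\ell<h^-$, and $U_\ell^I=G_\ell^I$ if $\ell\ge h^+$. So in each class the $i$-th component of $S$ contains every monomial from $h^+$ on, and none below $h^-$.

A subset of component $i$ which is cut off in each class at a threshold has charge $\bar h-\theta_i$, where $\bar h$ is the mean of the $p$ thresholds. Therefore $\theta_i+\alpha_i$ lies between the mean of the $p$ smallest indices of $U^I$ and the mean of the $p$ largest. The same holds for $j$. By Lemma 4.3 these means differ by at most $k(p|I|-p)$. ∎

## 5. The bounds

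**Theorem 5.1.** *Assume (1.2) and $\Theta\ne\mathbb C^s$. At every point of $\mathbb C^s$,*
$$
\operatorname{mult}\tau\le M(s,p,k), \tag{5.1}
$$
$$
|\operatorname{ord}f_{ij}|\le pk(s-1)-1\qquad(i\neq j,\ f_{ij}\not\equiv0). \tag{5.2}
$$

*Proof of (5.1).* Choose $\theta$ so that a base $S$ of charge zero is minimal. Then $\operatorname{mult}\tau=\sum\sigma_i(S)$. The part of $S$ in each block has charge zero, so the computation of Lemma 4.2 applies to each block separately.

Adding a constant to $\theta$ on a block does not change its energy. We may therefore assume that $\theta$ and $h$ have sum zero on each block. On a block with $s'$ components and $d'=ps'$ indices, Lemma 4.3 gives
$$
|h|^2=\frac1{d'}\sum_{l<j}(h_j-h_l)^2\le\frac{k^2d'(d'^2-1)}{12}.
$$
By (4.1) this block contributes at most
$$
M_0(s')=\frac{s'(s'^2p^2k^2-p^2-k^2+1)}{24}.
$$
If there is more than one block, then $\sum s'^3\le s^3-3s(s-1)$, and the total is at most $M_0(s)-s/8$. If there is one block and $\epsilon=0$, we are also done.

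Suppose there is one block, $s$ is even, and $p,k$ are odd. Write $h=k\rho-\eta$, where $\rho_l=l-\frac{d+1}2$. Both $h$ and $\eta$ are nondecreasing with sum zero, so $h\cdot\eta\ge0$. Also
$$
\rho\cdot\eta=\frac14\sum_{l,j}|\eta_l-\eta_j|\ge\frac d4\sum_l|\eta_l|.
$$
If $kd\ge4$, it follows that
$$
|h|^2=k^2|\rho|^2-k\rho\cdot\eta-h\cdot\eta\le k^2|\rho|^2-\sum|\eta_l| .
$$
Since $U_\ell=G_\ell$ for large $\ell$ and $p$ is odd, the $h_l$ are congruent modulo $\mathbb Z$ to the $\theta_i$, each taken $p$ times. Since $k\rho_l\in\frac12+\mathbb Z$,
$$
p|\theta|^2\ge\sum\operatorname{dist}(h_l,\mathbb Z)^2\ge\sum\bigl(\tfrac14-|\eta_l|\bigr).
$$
Thus $|h|^2-p|\theta|^2\le k^2|\rho|^2-d/4$, and (4.1) gives (5.1).

The only remaining case is $s=2$, $p=k=1$. There $M_0=\frac14$, so the multiplicity is $0=M$. ∎

*Proof of (5.2).* By (2.2) and Theorem 3.1 there is a base of charge $e_i-e_j$. By Lemma 3.2 we can choose $\theta$ with minimal bases $S$ and $T$ of charges $0$ and $e_i-e_j$. Their energies are equal, so
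$$
\operatorname{ord}f_{ij}=\omega(e_i-e_j)-\omega(0)=\theta_j-\theta_i-1. \tag{5.3}
$$
In each block, $S$ and $T$ have the same number of monomials of each degree, and hence the same total charge. So $i$ and $j$ lie in one block. Lemma 4.4 for $S$ gives $\theta_j-\theta_i\le pk(s-1)$. For $T$ it gives $\theta_i-\theta_j+2\le pk(s-1)$. With (5.3), these are the two halves of (5.2). ∎

## 6. Extremal solutions

The proof of (5.1) suggests making all the gaps equal to $k$. This happens when (1.3) comes from a single scalar equation without apparent singularities.

**Theorem 6.1.** *Let $\Phi$, $Q$ and $t^*$ be given, satisfying (1.2). Suppose that $\deg Q\ge1$, or that $Q=1$, $s=1$ and $\Gamma=-\frac{p-1}2$. Then there is an invariant $W^*\in\mathrm{Gr}$ with $\Theta\ne\mathbb C^s$ for which (5.1) is an equality at $t^*$. If $s\ge2$, there are also such spaces for which an entry of $f$ has either of the extreme orders allowed by (5.2).*

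Write $D=D_{t^*}$. For $\gamma\in\mathbb Z^s$ let $v^0=(z^{\gamma_1},\dots,z^{\gamma_s})$, and give $z^{\gamma_i+\ell}e_i$ the degree $\ell$.

The vectors $\xi^jY^lv^0$ with $j\ge0$ and $0\le l<d$ that have degree $\ell$ correspond to $l=l_0,l_0+p,\dots$, with $l_0<p$. Let $\nu(\ell)$ be their number. It does not depend on $\gamma$, vanishes for $\ell<0$, and equals $s$ for large $\ell$. By Vandermonde's determinant in the $\mu_i^p$, these vectors are independent, and *any* $\nu(\ell)$ of the $s$ monomials of degree $\ell$ give coordinates on their span.

**Lemma 6.2.** *Let $\gamma$ be arbitrary if $\deg Q\ge1$, and let $\gamma=-\frac12(p-1)(k-1)$ in the second case of the theorem. There are polynomials $P_l(\xi)$ and a vector $v$ with entries $z^{\gamma_i}(1+O(z^{-1}))$ such that*
$$
Pv:=D^dv+\sum_{l=1}^dP_lD^{d-l}v=0.
$$

*Proof.* By the preceding remarks, the vectors $D^lv^0$, $0\le l<d$, form a basis of $H$ over $\mathbb C((\xi^{-1}))$ with independent leading parts. So $v^0$ is annihilated by an operator $\hat P=D^d+\sum\hat P_lD^{d-l}$, where $\hat P_l\in\mathbb C((\xi^{-1}))$ has degree at most $kl$ in $z$. The leading part of $\hat P$ is $\prod_i(Y^p-\mu_i^p\xi^k)$, which has simple roots as a polynomial in $Y$.

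On component $i$, divide on the right to get $\hat P=\tilde P\,(D-a)$, where $a=z^{-\gamma_i}Dz^{\gamma_i}$. Since the roots are simple, $\tilde P$ acts to leading order as a nonzero multiple of $z^{k(d-1)}$. Also
$$
(D-a)z^{\gamma_i+j}=\frac jp\,\frac{Q}{\xi}\,z^{\gamma_i+j}.
$$
Hence, with a constant $C_i\ne0$,
$$
\hat Pz^{\gamma_i+j}=C_i\,j\,z^{\gamma_i+j+kd-r}+\text{lower powers}. \tag{6.1}
$$

Let $P_l$ be the polynomial part of $\hat P_l$. Then $P-\hat P$ raises degrees by at most $k(d-1)-p=kd-r-p\deg Q$. So (6.1) holds for $P$ if $\deg Q\ge1$.

If $Q=1$, only the coefficient of $\xi^{-1}$ in $\hat P_1$ could affect (6.1). Now $-\hat P_1$ is the logarithmic derivative of the Wronskian of the $p$ branches of $z^\gamma e^\Phi$. Its coefficient of $\xi^{-1}$ is $\gamma+\Gamma+\frac12k(p-1)=0$.

Thus (6.1) holds for $P$ in both cases. It lets us solve $Pv=0$ recursively for the coefficients of $z^{\gamma_i-1},z^{\gamma_i-2},\dots$. ∎

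*Proof of Theorem 6.1.* Choose sets $I_\ell\subset\{1,\dots,s\}$ with $\nu(\ell)$ elements. Let $n_i$ be the charge of $\{\ell:i\in I_\ell\}$, and put $\gamma_i=-n_i$. For $s=1$ this set is the semigroup generated by $p$ and $k$. It has $\frac12(p-1)(k-1)$ gaps, so Lemma 6.2 applies in both cases.

Put $W^*=\sum_{l<d}\mathbb C[\xi]D^lv$. This space is invariant under $\xi$ and $D$, and its leading parts are spanned by the $\xi^jY^lv^0$. The set
$$
S=\{z^{\gamma_i+\ell}e_i:\ i\in I_\ell\}
$$
gives coordinates in every degree and has charge zero. Hence $W^*\in\mathrm{Gr}$, and $S$ is a minimal base for $\theta_i=n_i+\text{const}$. By Theorems 3.1 and 2.1, $\Theta\ne\mathbb C^s$. If we normalize $\sum\theta_i=0$, then $h=k\rho$.

For (5.1), fill $I_0,I_1,\dots$ by running through $1,\dots,s$ cyclically. The $\theta_i$ then differ by at most $1$. The congruence $h_l\equiv\theta_i-\frac{p-1}2$ modulo $\mathbb Z$ gives
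$$
\theta_i\equiv\tfrac12\bigl(k(d-1)+p-1\bigr)\equiv\tfrac\epsilon2\pmod{\mathbb Z}.
$$
So $\theta=0$ if $\epsilon=0$, and all $\theta_i=\pm\frac12$ if $\epsilon=1$. By (4.1) the multiplicity is $M(s,p,k)$.

For (5.2), first take $I_\ell=\{1,\dots,\nu(\ell)\}$. Then $n_s-n_1=pk(s-1)$. Make a second choice by replacing $I_0=\{1\}$ with $\{s\}$; this raises $n_1$ by one and lowers $n_s$ by one. Whichever choice is used to define $\gamma$, both give minimal bases. By (5.3), the first gives $\operatorname{ord}f_{1s}=pk(s-1)-1$, and the second gives $\operatorname{ord}f_{s1}=1-pk(s-1)$. ∎

**Example.** Take $s=2$, $p=1$, $k=3$. The cyclic choice gives $\gamma=(-1,-2)$, $\theta=(-\frac12,\frac12)$ and $h=(-\frac32,\frac32)$, so $\tau$ has a double zero. The ordinary partial indices are $h(0)=(-1,1)$, as they are at a simple zero. The weights in Theorem 4.1 are therefore necessary.

## 7. AKNS, Gel'fand–Dikii and string equations

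*Proof of Theorem A.* Take $(s,p,k)=(d,1,n)$, $Q=z$ and $\Phi=z^n\mu/n+zt$. Let $x^*$ be a regular point of $q$, and put $t^*=x^*J$. By [BS, Theorem 2.1] there are sectorial solutions $\psi_\nu=m_\nu e^\Phi$ of both equations (0.1), and the $m_\nu$ have a common expansion $m=\mathbf 1+O(z^{-1})$. Let $W^*$ be spanned over $\mathbb C[z]$ by the rows of $m(x^*,z)$.

By the first equation of (0.1), $\psi_\nu(x,z)\psi_\nu(x^*,z)^{-1}$ is entire in $z$ and independent of $\nu$. So for $x$ near $x^*$ the rows of $m(x,z)$ lie in $W(xJ)$. They generate a complement of $H_-$, which equals $W(xJ)$ since both spaces are in Gr. Hence $xJ\notin\Theta$ and $q(x)=-[J,f(xJ)]$. With $\tau_{ij}=\tau f_{ij}$, the two bounds are those of Theorem 5.1.

Conversely, take a family from Theorem 6.1 with $t^*=0$, and take $J$ generic. Off $\Theta$ the rows of $m$ form a basis of $W(t)$ over $\mathbb C[z]$. So $me^\Phi$ satisfies a system (0.1), and $q$ solves the isomonodromy equation by [BS, Theorem 1.1]. The bounds are then attained at $x=0$.

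We turn to the poles in $x$. Multiplying $c$ by the entire function $e^{az}$ in the proof of Theorem 1.1 shows that $W(t+a\mathbf 1)=W(t)$. We may therefore restrict to traceless $t$, which settles $d=2$.

For $d\ge3$ fix the family. At a point where $\tau(xJ)$ vanishes to order exactly $\operatorname{mult}\tau$, the pole of $q$ has order at most $n(d-1)-1$. At the origin this condition holds for $J$ outside a proper algebraic cone. Elsewhere it holds if the line meets $\Theta$ transversally at smooth points only. This is so for almost every $J$, by Sard's theorem applied to the projection of $\Theta\setminus\{0\}$ to the space of directions.

It remains to treat all $J$. At a point $t_0$ of the line, choose distinct $\theta_i\in(-\frac12,\frac12)$. All monomials then have different degrees, and the minimal base is the set of leading monomials of $W$. This set is invariant under $z$, so it is some $S_\alpha$. Since $\frac12|\alpha|^2+\theta\cdot\alpha\le M(d,1,n)$, the charge $\alpha$ lies in a finite set depending only on $n$ and $d$.

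Near $t_0$ the family $W(t)z^{-\alpha}$ has a holomorphic wave function $\tilde m$, which gives a system $z\psi_z=\tilde A\psi$ of degree $n$. The proof of Lemma 2.2 shows that (3.2) holds over $\mathbb C[[y]]$. So $F=\tau_0/\tau_\alpha$ is a polynomial, depending only on $\alpha$, in finitely many coefficients of $\tilde m$. By the recursion for the formal solution, these coefficients are universal polynomials in those of $\tilde A$ and in the $(\mu_i-\mu_j)^{-1}$. Along the line,
$$
\tilde A_x=zJ+\bigl[zJ-[J,\tilde f],\tilde A\bigr].
$$
This defines a polynomial vector field $\mathcal V$, if $J$, $\mu$ and the $(\mu_i-\mu_j)^{-1}$ are adjoined as constant variables.

By Hilbert's basis theorem the ideals $(F,\mathcal VF,\dots,\mathcal V^jF)$ become stationary, at some $j=C$. If $F$ vanished to order greater than $C$ on a trajectory, it would vanish identically there. Since $\tau_\alpha(0)\ne0$ and $\tau(xJ)\not\equiv0$, the zero of $\tau(xJ)$ has order at most $C$. The same bound holds for the pole of $q$. ∎

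**Examples.** For $d=2$ the tau function has zeros of order at most $\lfloor n^2/4\rfloor$, and the potential has poles of order at most $n-1$. Thus all poles are simple for $n=2$, while double poles occur for $n=3$. For $d=3$ and $n=2$ the bounds in $t$ are $4$ and $3$.

Now let $L=\partial^n+u_{n-2}\partial^{n-2}+\dots+u_0$, and let $k\ge2$ be prime to $n$.

**Corollary 7.1.** *Suppose $L$ is a self-similar solution of the $k$-th Gel'fand–Dikii flow, or satisfies $[L,(L^{k/n})_+]=I$. At each pole,*
$$
u_{n-2}=-\frac{nN}{(x-x_0)^2}+O(1),\qquad N\in\mathbb Z,\quad 1\le N\le\frac{(n^2-1)(k^2-1)}{24}.
$$
*For both equations the largest value occurs, at any prescribed $x_0$.*

*Proof.* Take $s=1$ and $p=n$. In the first case let $Q=\xi$ and $\Phi=z^k/k+xz$. In the second let $Q=1$ and take the scalar phase of [BS, (9.9)], for which $r=n+k$ and $\Gamma=-\frac{n-1}2$.

Let $v$ be the formal scalar wave function of [BS, §§8, 9] at a regular point. Let $W^*$ be spanned over $\mathbb C[\xi]$ by $e^{-\Phi}\partial^jv$, $0\le j<n$. As in the preceding proof, $v=me^\Phi$ for nearby $x$. The equation $Lv=z^nv$ gives $u_{n-2}=-nf'=n(\log\tau)''$, and (5.1) applies.

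Conversely, a family from Theorem 6.1 gives a function $v=me^\Phi$ with $Lv=z^nv$ for an operator $L$ of the stated form. Subtract $(L^{k/n})_+v$ from $zv_z-xv_x$ in the first case, and from $v_\xi$ in the second. The difference lies in $(W(x)\cap H_-)e^\Phi$, so it vanishes off $\Theta$. These are the linear systems whose compatibility conditions are the two equations. ∎

**Remark.** The polynomial $Q$ in Theorem 5.1 is arbitrary. Consider any rational $d\times d$ system having a pole of Poincaré rank at least two whose leading coefficient has distinct eigenvalues. The theorem applies to its deformation in the linear times at that pole, with $s=d$, $p=1$, and $k+2$ equal to the degree of the polar divisor of the connection form. The other singularities may be resonant or ramified, and the system may be reducible.
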